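# Learning Optimal Contracts: How to Handle Many Hidden Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study *principal-agent problems* in which a principal offers contracts to a stream of agents, each having one of $K$ hidden types. A type has at most $n$ actions, with unknown costs and unknown distributions over $m$ outcomes. The principal observes nothing but the outcomes. For constant $n$, optimal contracts are known to be learnable in polynomially many rounds when there is a single type, while the available bounds for many types are exponential in $m$ or doubly exponential in $K$. We give an algorithm that learns a $\rho$-optimal bounded contract in $\widetilde{\mathcal O}(K^{O(n)}m^2/\rho^4)$ rounds, with no separation or ordering assumption. We also prove that $\Omega(K^{n-2}/\rho^2)$ rounds are necessary for $\rho=O(1/K)$, so the price of hidden types is $K^{\Theta(n)}$. Finally, we obtain regret $\widetilde{\mathcal O}(K^{O(n)}m^{3/2}T^{4/5})$ even when an oblivious adversary chooses the sequence of types.

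## 1 Introduction

In a hidden-action principal-agent problem, an agent exerts effort that the principal cannot monitor. The principal sees only a random outcome, and creates incentives through a *contract* that attaches a payment to each outcome. When the agent's costs and abilities are unknown, a good contract has to be learned by experimenting.

The applications behind this learning problem, such as crowdsourcing, involve populations of different agents. Accordingly, in the model of Ho et al. (2016) and Zhu et al. (2023), a new agent with a *hidden type* arrives at every round. Without further structure the problem suffers from the curse of dimensionality: with $m$ outcomes and contracts in $[0,1]^m$, the minimax regret is $\widetilde\Theta(T^{m/(m+1)})$ (Ai et al., 2026). Zhu et al. (2023) asked whether small action spaces remove this obstacle.

Bacchiocchi et al. (2024) showed that they do for a *single* type. With $n$ actions and constant $n$, their algorithm uses $\widetilde{\mathcal O}(m^{n+4}/\rho^4)$ rounds and has regret of order $T^{4/5}$. A population of $K$ types can be viewed as one agent who picks an action for every type. That agent has $n^K$ actions, however, and the bound becomes $m^{n^K}$. The polynomial bounds of Chen et al. (2024) also concern a single type, and they leave distributions over types as an open direction.

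**Original contributions.** We answer the question of Zhu et al. (2023) for heterogeneous agents. For every constant $n$ we prove the following.

- A $\rho$-optimal bounded contract can be learned in $\widetilde{\mathcal O}(K^{3n+11}m^2/\rho^4)$ rounds (Theorem 3).
- For $n\geq3$, every algorithm needs $\Omega(K^{n-2}/\rho^2)$ rounds when $\rho=O(1/K)$ (Theorem 1). Thus the exponent of $K$ must be linear in $n$, whereas that of $m$ need not depend on $n$.
- Regret $\widetilde{\mathcal O}(K^{2n+7}m^{3/2}T^{4/5})$ is achievable against any fixed sequence of types (Theorem 4).

The exponents in the upper bounds depend only on the *rank* of each type's outcome distributions. Hence the bounds stay polynomial with many actions if the rank is constant.

The main difficulty is that the types cannot be learned, since very different populations can produce the same outcome distribution under every contract. We learn the agents' *average utility* instead. Our main technical result (Theorem 2) says that it suffices to learn it on polynomially many fixed slices of dimension less than $n$.

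Our guarantees concern rounds rather than running time. Even for a known population with five actions, computing an optimal contract is APX-hard (Guruganesh et al., 2021). As in Bacchiocchi et al. (2024), and unlike in Zhu et al. (2023), exploration may use payments polynomially larger than those of the benchmark.

**Relation to Bayesian Stackelberg games.** With unknown follower types, no-regret learning is impossible in Stackelberg games even when the follower's action is observed (Bollini et al., 2026). Contracts behave differently for two reasons. The outcome is an unbiased estimate of a subgradient of the agents' average utility, and the principal's utility is a directional derivative of that same function.

## 2 Preliminaries on principal-agent problems with hidden types

There is a set $\Omega$ of $m\ge2$ outcomes with known rewards $r\in[0,1]^m$. An *instance* consists of at most $K$ types and a distribution $\lambda$ over them. Type $\theta$ has at most $n$ actions, where $n\geq2$. Its action $a$ has a cost $c_{\theta,a}\in[0,1]$ and a distribution $F_{\theta,a}$ over $\Omega$. Every type has an action of cost zero, which ensures participation.

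The instance has *rank at most $d$* if, for each $\theta$, the vectors $F_{\theta,a}$ lie in an affine subspace of dimension $d$. The subspace may depend on $\theta$. We fix such a bound with $1\le d\le\min\{n,m\}-1$. The largest of these values is valid for all instances.

Given a contract $p\in\mathbb R_+^m$, type $\theta$ plays an action attaining
$$U_\theta(p):=\max_a\,\{F_{\theta,a}\cdot p-c_{\theta,a}\},$$
with ties broken in favor of the principal. Let $G_\theta(p)$ be the outcome distribution of that action. The principal's expected utility is $u_\theta(p):=G_\theta(p)\cdot(r-p)$. Dropping the subscript $\theta$ denotes the average under $\lambda$.

The formula for $U_\theta$ makes sense on all of $\mathbb R^m$. It defines a convex function, $1$-Lipschitz for $\|\cdot\|_\infty$, with subgradient $G_\theta(p)$ at $p$. Adding a constant to all payments does not change the set of best responses.

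We write $H:=Kn^2$. The notation $\widetilde{\mathcal O}$ hides constants and powers of logarithms, both of which may depend on $d$.

## 3 Learning optimal contracts with hidden types

At each round the principal posts a contract $p\in\mathbb R^m_+$, a type $\theta\sim\lambda$ is drawn independently, and the principal observes $\omega\sim G_\theta(p)$. The principal knows $r$ and the bounds $K,n,d$, and nothing else.

**Definition 1 (Learning an optimal bounded contract).** Given $B\ge1$, let $\mathsf{OPT}:=\max_{p\in[0,B]^m}u(p)$. A contract $p$ is *$\rho$-optimal* if $u(p)\ge\mathsf{OPT}-\rho$. Given $\rho,\delta\in(0,1)$, the goal is to return a $\rho$-optimal $p\in[0,B]^m$ with probability at least $1-\delta$.

A bound on the benchmark is unavoidable (Bacchiocchi et al., 2024, Theorem 1). Our first result limits what can be achieved for bounded benchmarks.

**Theorem 1.** *For every $n\ge3$ there are constants $c_n,K_n>0$ such that the following holds with $m=n-1$ and $B=1$. If $K\ge K_n$ and $0<\rho\le c_n/K$, then every algorithm that uses at most $c_nK^{n-2}/\rho^2$ rounds fails, on some instance, to return a $\rho$-optimal contract with probability greater than $1/3$. This holds even if it may post and return arbitrary contracts in $\mathbb R_+^m$.*

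In particular, no bound of the form $f(n)\cdot\mathrm{poly}(K,m,1/\rho)$ is possible. The proof uses an identity of Kac for random walks, by which a mixture of two-action types behaves exactly like a mixture of richer types. Such richer types can be planted at any of $\Omega(K^{n-2})$ locations, together with a profitable action that is played only near that location.

## 4 The `Slice-and-Cut` algorithm

Since $u$ is discontinuous, we work with a surrogate. For $\gamma\in(0,1]$ and $x\in\mathbb R^m$, let
$$x^\gamma:=(1-\gamma)x+\gamma r,\qquad V_\theta(x):=\frac{U_\theta(x^\gamma)-U_\theta(x)}{\gamma}.$$
The following is a form of the reward-sharing argument of Dütting et al. (2021).

**Lemma 1.** *For every $p\in[0,B]^m$, we have $u_\theta(p)\le V_\theta(p)\le u_\theta(p^\gamma)+\gamma$ and $V_\theta(p)\in[-B,1]$.*

It therefore suffices to learn $V$ in the norm $\|g\|_B:=\max_{p\in[0,B]^m}|g(p)|$. Algorithm 1 selects some low-dimensional slices and cuts each into simplices on which $V$ is nearly affine. It then estimates $V$ at the vertices and fits an instance to the estimates. Its four procedures, and the parameter $E$, are defined in Sections 4.1–4.4.

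> **Algorithm 1: `Slice-and-Cut`**
> 1. Set $\gamma,\epsilon,\eta,q$ as in Appendix C.1, and obtain slices from `Draw-Slices`.
> 2. For each slice, start from its initial partition and do the following.
>    - Estimate every statistic of the partition by averaging $q$ calls to `Sample`.
>    - If some simplex has estimated gap above $2\eta$, call `Refine` on it and repeat. If more than $E$ such calls are requested on this slice, stop and return the zero contract.
> 3. Obtain $\widehat V$ by calling `Fit` on the last estimates of each slice.
> 4. Return $\hat p^{\gamma}$, where $\hat p$ maximizes $\widehat V$ on $[0,B]^m$.

### 4.1 `Draw-Slices`

Let $Q:=[-1,1]^d$. A *slice* is an affine map $\phi:Q\to\mathbb R^m$. It is *$\Lambda$-bounded* if its image lies in $[-\Lambda,\Lambda]^m$. Write $\|g\|_\phi:=\max_{z\in Q}|g(\phi(z))|$, and let $\mathcal V$ be the set of the surrogates $V$ of all instances with parameters $K,n,d$.

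**Theorem 2.** *For all $\gamma,\epsilon\in(0,1]$ there are $\Lambda$-bounded slices $\phi_1,\dots,\phi_J$ such that*
$$\|V-V'\|_B\le\epsilon+\Gamma\max_{j\le J}\|V-V'\|_{\phi_j}\qquad\text{for all }V,V'\in\mathcal V,$$
*where $\Lambda\ge B$, $\Gamma\ge1$, and*
$$J=\widetilde{\mathcal O}(K^3nm),\qquad\Lambda=\widetilde{\mathcal O}(K^3B\sqrt m),\qquad\Gamma=\widetilde{\mathcal O}(K^2H^d).$$

`Draw-Slices` (Appendix B) produces such a family from Gaussian samples with probability at least $1/2$. The required property does not involve the true instance, so we fix a successful outcome once and for all.

The idea is as follows. Apart from an affine term, each type's contribution to $V-V'$ is constant along a subspace of codimension $d$. A product of $2K+1$ difference operators therefore annihilates $V-V'$. This expresses its value at any point through its values on parallel slices placed along a random line. The coefficients of this formula can have total size exponential in $K$. We choose the operators so that the *Fourier transform* of the coefficients is bounded by a constant. That is enough, because on a slice $V-V'$ has only polynomially many affine pieces.

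### 4.2 `Sample`

Each slice $\phi$ carries a partition of $Q$ into simplices. Consider the convex function
$$f_\theta(z):=\tfrac12\big(U_\theta(\phi(z))+U_\theta(\phi(z)^\gamma)\big).$$

**Definition 2 (Statistics).** Let $\Delta$ be a simplex with vertices $v_0,\dots,v_d$ and barycenter $\bar v$. Its *statistics* for type $\theta$ are the $d+1$ *values* $V_\theta(\phi(v_i))$ and the *gap*
$$\mathrm{gap}_\theta(\Delta):=\frac1{d+1}\sum_{i=0}^df_\theta(v_i)-f_\theta(\bar v)\ \ge0.$$
The statistics of a population are the averages over its types.

A *probe* from $x$ to $x'$, both in $[-\Lambda,\Lambda]^m$, draws $s$ uniformly from $[0,1]$ and posts the contract $x+s(x'-x)+\Lambda\mathbf 1\in[0,2\Lambda]^m$. It observes $\omega$ and outputs $x'_\omega-x_\omega$.

For a value, `Sample` probes from $\phi(v_i)$ to $\phi(v_i)^\gamma$ and divides the output by $\gamma$. For a gap, it draws a uniform vertex $v_i$. It then probes from $\phi(\bar v)$ to $\phi(v_i)$ or from $\phi(\bar v)^\gamma$ to $\phi(v_i)^\gamma$, with equal probability.

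**Lemma 2.** *`Sample` uses one round and returns a number in $[-2\Lambda,2\Lambda]$. If the agent has type $\theta$, its expectation is the requested statistic for type $\theta$.*

### 4.3 `Refine`

We use the weighted cutting lemma. Its usual statement is for $\mathbb R^d$, and the version below follows by intersecting each cell with $Q$ and triangulating. A hyperplane *crosses* a simplex if it meets its interior.

**Cutting lemma** (Chazelle and Friedman, 1990; Matoušek, 1991). *For every finite set of positively weighted hyperplanes in $\mathbb R^d$ and every $k\ge1$, the cube $Q$ can be partitioned into at most $C_dk^d$ simplices with disjoint interiors, each crossed by hyperplanes carrying at most a $1/k$ fraction of the total weight. The constant $C_d$ depends only on $d$.*

Such a partition is called a *$1/k$-cutting*. Fix $\eta\in(0,1]$, and consider the affine functions on $\mathbb R^d$ whose coefficients are multiples of $\eta/(d+1)$ of absolute value at most $3\Lambda$. Let $\mathcal H$ be the set of hyperplanes on which two distinct such functions agree. Then $|\mathcal H|\le(6(d+1)\Lambda/\eta+1)^{2d+2}$.

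Each slice keeps its own weights on $\mathcal H$, initially equal to one. Its partition is always a $1/(2H)$-cutting for the current weights, so it has at most $S:=\lceil C_d(2H)^d\rceil$ simplices. Given a simplex $\Delta$, `Refine` doubles the weights of the hyperplanes that cross $\Delta$ and recomputes the partition. The call is *justified* if $\mathrm{gap}_\theta(\Delta)>\eta$ for some type $\theta$.

**Lemma 3.** *If all the calls to `Refine` on a slice are justified, then there are at most $E:=\lceil6H\ln|\mathcal H|\rceil=\widetilde{\mathcal O}(H)$ of them.*

Lemma 3 does not involve $\lambda$. This is what will allow us to handle adversarial arrivals.

### 4.4 `Fit`

Given estimates of the values, let $h_{j,\Delta}$ be their affine interpolant on simplex $\Delta$ of slice $j$. `Fit` returns
$$\widehat V\in\arg\min_{V'\in\mathcal V}\ \max_{j,\Delta}\ \max_{z\in\Delta}\,|V'(\phi_j(z))-h_{j,\Delta}(z)|.$$
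A minimizer exists because the set of instances is compact.

**Lemma 4.** *Consider a population with surrogate $V\in\mathcal V$. If its values are estimated within $e_1$ and its gaps are at most $e_2$, then*
$$\|\widehat V-V\|_B\le\epsilon+2\Gamma\big(e_1+2(d+1)e_2/\gamma\big).$$

### 4.5 Putting the pieces together

Algorithm 1 estimates $\widetilde{\mathcal O}(JES)$ statistics, each to accuracy of order $\rho^2/\Gamma$. This gives our main result.

**Theorem 3.** *With probability at least $1-\delta$, `Slice-and-Cut` returns a $\rho$-optimal contract in $[0,B]^m$. The number of rounds it uses is at most*
$$\widetilde{\mathcal O}\left((Kn^2)^{3d+14}\,\frac{m^2B^2}{\rho^4}\,\log\frac2\delta\right),$$
*and all the payments it offers are at most $\widetilde{\mathcal O}(K^3B\sqrt m)$.*

## 5 Connection with online learning against adversarial arrivals

Now let the types $\theta_1,\dots,\theta_T$ be an arbitrary sequence, fixed in advance, from a set of $K$ unknown types. The feedback is unchanged. If $p^t$ is the contract posted at round $t$, the regret is
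$$R^T:=\max_{p\in[0,B]^m}\sum_{t=1}^Tu_{\theta_t}(p)-\mathbb E\sum_{t=1}^Tu_{\theta_t}(p^t).$$

Exploring first and committing afterwards does not work here, because new types can appear late. Algorithm 2 monitors the gaps throughout, and refines a simplex once its *accumulated* gap is large.

Let $\ell:=\lfloor T^{1/5}\rfloor$, $\gamma=\epsilon:=1/\ell$, and $\eta:=1/\ell^2$. At any time there are at most $M:=(d+2)JS$ statistics. Let $\tau:=4\Lambda\sqrt{\ln(2MT)}$, and let $X\subseteq[0,B]^m$ be a grid of mesh $1/\ell^2$.

> **Algorithm 2: No-regret algorithm**
>
> If $\ell<M$, always post the zero contract. Otherwise, form $\ell^2$ *blocks*, each made of $\ell^2$ *periods* of $\ell$ rounds, and post the zero contract in the leftover rounds. In block $b$:
> 1. Draw $\hat p_b\in X$ by exponential weights with past gains $\widehat V^1,\dots,\widehat V^{b-1}$.
> 2. In each period, assign the current statistics to distinct, uniformly random rounds and call `Sample` there. Post $\hat p_b^{\gamma}$ in the other rounds.
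> 3. Average the $\ell^2$ samples of each statistic, and obtain $\widehat V^b$ from `Fit`.
> 4. For each simplex, sum its block estimates of the gap since its partition was created. On each slice where some sum exceeds $2\tau$, call `Refine` on one such simplex.

**Theorem 4.** *For every sequence of types, Algorithm 2 has regret*
$$R^T\le\widetilde{\mathcal O}\big((Kn^2)^{2d+9}\,m^{3/2}B\,T^{4/5}\big).$$

Thus, the rate in $T$ that Bacchiocchi et al. (2024) obtain against one fixed agent is attainable against an arbitrary stream of unknown types. The leading factor must be $K^{\Omega(n)}$, as one sees by taking $T$ of order $K^n$ in the following consequence of Theorem 1.

**Corollary 1.** *Let $n\ge3$, $K\ge K_n$, and $T\ge K^n/c_n$. Every algorithm has $R^T\ge\frac13\sqrt{c_nK^{n-2}T}$ for some set and sequence of types.*

We do not determine the exact exponent of $K$ in the sample complexity. Our results place it between $n-2$ and $3n+11$.

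# Appendix

Appendix A discusses earlier work and the origin of our tools. Appendix B describes `Draw-Slices` and proves Theorem 2. Appendix C analyzes Algorithm 1. Appendix D proves Theorem 1, Theorem 4, and Corollary 1.

## A Related works

**Learning in principal-agent problems.** The closest work is Bacchiocchi et al. (2024), whose learning problem is Definition 1 with $K=1$. They cover the contract space with approximate best-response regions, of which a population can have exponentially many. Zhu et al. (2023) and Ai et al. (2026) allow arbitrary populations, with rates that deteriorate with $m$. Chen et al. (2024) treat one type under stochastic dominance and diminishing returns.

Other results for heterogeneous agents concern linear contracts (Bacchiocchi et al., 2025), types that differ in a single cost parameter (Bernasconi et al., 2025; Poiani et al., 2026), or access to samples of the types themselves (Dütting et al., 2025).

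**Learning sums of ridge functions.** The function $U$ is a maxout network with one hidden layer, and a ReLU network when $n=2$. Chen et al. (2021) learn ReLU networks from exact queries, and Liu (2025) learns sums of one-dimensional ridge functions from noisy queries. Their algorithms are computationally efficient. They do not cover units that depend on several directions, which are the source of the lower bound in Theorem 1.

**Tools taken from elsewhere.**

- Annihilating ridge functions by directional operators is classical (Diaconis and Shahshahani, 1984), as is recovering a value along a random line (Beaver and Feigenbaum, 1990).
- Lemma 5 is a weak, explicit version of a polynomial of Halász (see Turán, 1984). Annihilating polynomials with small coefficients are also used for Fourier-sparse signals (Chen et al., 2016).
- Lemma 6 is a variant of the familiar logarithmic bounds on Lebesgue constants of polytopes.
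- The reweighting in `Refine` follows Clarkson (1995) and Brönnimann and Goodrich (1995).
- Exploration at random times within blocks appears, for known types, in Balcan et al. (2015).
- Guruganesh et al. (2021) relate the profit of a linear contract to the derivative of the agents' utility.
- The lower bound combines an identity from Kac (1954) with a hidden bump on a flat revenue curve, in the spirit of Kleinberg and Leighton (2003).

## B Details about the `Draw-Slices` procedure

Set
$$N:=2K+1,\qquad s:=\lceil N\ln(2N)\rceil,\qquad D:=Ns,\qquad\sigma:=2B\sqrt m\,(1+\ln D),$$
$$R:=8dND\sigma,\qquad\Lambda:=(d+1)R\sqrt{2\ln(8m(d+1))},\qquad\beta:=\frac{\gamma\epsilon}{8\Lambda}.$$

A *random slice* is $\phi(z)=jy+Az$, where $j$ is uniform in $\{1,\dots,D\}$, $y\sim\mathcal N(0,\sigma^2I_m)$, and $A\in\mathbb R^{m\times d}$ has $\mathcal N(0,R^2)$ entries, all independent. `Draw-Slices` draws independent random slices, as many as specified at the end of this appendix, and keeps the $\Lambda$-bounded ones.

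**Lemma 5.** *There is a real polynomial $P$ of degree at most $s$ such that $P(0)=1$, $P(1)=0$, and $|P(w)|\le1+2/N$ whenever $|w|=1$.*

*Proof.* Let $a:=1-1/N$, and let $Z$ be geometric with $\mathbb P(Z=i)=(1-a)a^{i-1}$ for $i\ge1$. Then $1-\mathbb E[w^Z]=(1-w)/(1-aw)$. For $|w|=1$ we have $|1-w|\le2$, so
$$|1-aw|^2=(1-a)^2+a|1-w|^2\ge\frac{(1+a)^2}4\,|1-w|^2.$$
Hence $|1-\mathbb E[w^Z]|\le2/(1+a)\le1+1/N$. Take $P(w):=1-\mathbb E[w^{\min\{Z,s\}}]$. On the unit circle, the truncation changes the value by at most $2a^s\le1/N$. ∎

For a finite signed measure $\nu$ on $\mathbb R^d$, write $\hat\nu(\zeta):=\int e^{\mathrm i\zeta\cdot z}\,d\nu(z)$. Let $\kappa$ be the uniform probability density on $[-\beta,\beta]^d$.

**Lemma 6.** *Suppose that $\sup_\zeta|\hat\nu(\zeta)|\le1$. For every simplex $\Delta\subseteq Q$ and affine function $g$,*
$$\left|\int_\Delta g(z)\,(\nu*\kappa)(z)\,dz\right|\le C'_d\,\ln^{d+1}(1/\beta)\,\max_\Delta|g|,$$
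*where $C'_d$ depends only on $d$.*

*Proof.* Let $f:=\nu*\kappa$. Then $|\hat f|\le1$, and Plancherel's theorem gives $\|f\|_2\le\|\kappa\|_2=(2\beta)^{-d/2}$. Let $b_0,\dots,b_d$ be the barycentric coordinates of $\Delta$. Since $g=\sum_ig(v_i)b_i$, it suffices to bound $\int_\Delta b_if$.

If a function $\Psi$ is the Fourier transform of a finite complex measure, let $\|\Psi\|_*$ be the total variation of that measure. This norm is submultiplicative and does not increase when $\Psi$ is composed with an affine map. By Fubini's theorem, $|\int\Psi f|\le\|\Psi\|_*$.

Let $\alpha:=\beta^d/(d(d+1))$. Let $h:\mathbb R\to[0,1]$ be the trapezoid that vanishes outside $[0,1]$ and equals one on $[\alpha,1-\alpha]$. It is the convolution of the indicator of an interval of length $1-\alpha$ with a uniform density of width $\alpha$. Therefore $|\hat h(\xi)|\le\min\{1,\,2/|\xi|,\,4/(\alpha\xi^2)\}$, and
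$$\|h\|_*=\frac1{2\pi}\int|\hat h|\le2+\ln(1/\alpha).$$
The tent $\chi(x):=\max\{0,1-|x-1|\}$ has $\|\chi\|_*=1$, and $\chi(x)=x$ on $[0,1]$. Thus $\Psi:=\chi(b_i)\prod_{l=0}^dh(b_l)$ satisfies
$$\left|\int\Psi f\right|\le(2+\ln(1/\alpha))^{d+1}.$$

The functions $\Psi$ and $b_i\mathbf 1_\Delta$ differ by at most one, and only at points of $\Delta$ where some $b_l<\alpha$. Those points have volume at most $d(d+1)\alpha\,\mathrm{vol}(\Delta)\le(2\beta)^d$. By Cauchy–Schwarz, $|\int(\Psi-b_i\mathbf 1_\Delta)f|\le1$. ∎

Now fix $g=V-V'$ with $V,V'\in\mathcal V$. We use three properties of $g$.

**(P1)** The function $g$ is $4/\gamma$-Lipschitz for $\|\cdot\|_\infty$, because every surrogate is $2/\gamma$-Lipschitz.

**(P2)** For every slice $\phi$, the cube $Q$ splits into at most $C_d(2H+1)^d$ simplices on which $g\circ\phi$ is affine. Indeed, its breakpoints lie where two actions of one type, in one of the two instances, tie at $\phi(z)$ or at $\phi(z)^\gamma$. This gives at most $4K\binom n2\le2H$ hyperplanes. Apply the cutting lemma with unit weights and $k=2H+1$.

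**(P3)** We can write $g=\sum_{k=1}^Ng_k$, where $g_k$ is invariant under translations by a subspace $Y_k$ of codimension $d$. Indeed,
$$U_\theta(x)=F_{\theta,1}\cdot x+\max_a\{(F_{\theta,a}-F_{\theta,1})\cdot x-c_{\theta,a}\}.$$
The second term, and its composition with $x\mapsto x^\gamma$, are invariant along the orthogonal complement of the vectors $F_{\theta,a}-F_{\theta,1}$. This accounts for $2K$ summands. The first terms add up to a single affine summand. Subspaces of codimension less than $d$ can be shrunk.

**Lemma 7.** *Let $x_0,y\in\mathbb R^m$ and $A\in\mathbb R^{m\times d}$. Suppose that the slices $\psi_j(z):=x_0+jy+Az$, for $j=1,\dots,D$, are $\Lambda$-bounded. Suppose also that for every $k\le N$ there is $z_k\in\mathbb R^d$ with $y+Az_k\in Y_k$ and $\|z_k\|_\infty\le1/(2D)$. Then*
$$|g(x_0)|\le\frac\epsilon2+\Gamma\max_{1\le j\le D}\|g\|_{\psi_j},$$
*where $\Gamma:=1+e^2C_dC'_d\,D\,(2H+1)^d\ln^{d+1}(1/\beta)$.*

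*Proof.* Let $\mathsf T_k$ be the operator that translates the argument of a function by $y+Az_k$. Since $\mathsf T_kg_k=g_k$, we have $P(\mathsf T_k)g_k=P(1)g_k=0$. Translations commute, so
$$P(\mathsf T_1)\cdots P(\mathsf T_N)\,g=0.\tag{1}$$

Write $P(w)=\sum_{i=0}^sa_iw^i$. For $0\le j\le D$, define the signed measure
$$\nu_j:=\sum_{i_1+\dots+i_N=j}a_{i_1}\cdots a_{i_N}\,\delta_{i_1z_1+\dots+i_Nz_N}.$$
Each $\nu_j$ is supported in $[-\frac12,\frac12]^d$, and $\nu_0$ is the unit mass at the origin. Moreover, $\hat\nu_j(\zeta)$ is the coefficient of $w^j$ in $\prod_kP(we^{\mathrm i\zeta\cdot z_k})$. By Lemma 5 and Cauchy's estimate,
$$|\hat\nu_j(\zeta)|\le(1+2/N)^N\le e^2.$$

Evaluate (1) at $x_0+Az$ and average over $z\sim\kappa$. Since $\beta\le1/2$, each $\nu_j*\kappa$ is supported in $Q$, and we obtain
$$\int g(x_0+Az)\,\kappa(z)\,dz=-\sum_{j=1}^D\int_Qg(\psi_j(z))\,(\nu_j*\kappa)(z)\,dz.$$
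By (P2) and Lemma 6, the right-hand side is at most $\Gamma\max_j\|g\|_{\psi_j}$ in absolute value.

For $z\in Q$ we have $Az=(\psi_1(z)-\psi_1(-z))/2$, so $\|Az\|_\infty\le\Lambda$. By (P1), the left-hand side is therefore within $4\beta\Lambda/\gamma=\epsilon/2$ of $g(x_0)$. ∎

**Proof of Theorem 2.** *A fixed pair.* Call a slice $\phi$ *good for $g$* if it is $\Lambda$-bounded and $\|g\|_B\le\epsilon/2+\Gamma\|g\|_\phi$. We show that a random slice is good with probability at least $1/(4D)$.

Let $x_0$ maximize $|g|$ on $[0,B]^m$, and draw $y$ and $A$ as in a random slice. Let the rows of $W_k\in\mathbb R^{d\times m}$ be an orthonormal basis of $Y_k^\perp$. Almost surely, $z_k:=-(W_kA)^{-1}W_ky$ is well defined, and it satisfies $y+Az_k\in Y_k$.

The entries of $W_kA/R$ and $W_ky/\sigma$ are independent standard Gaussians. Project the equation $W_kAz_k=-W_ky$ onto a unit vector orthogonal to all columns of $W_kA$ but one. This shows that each coordinate of $z_k$ is $\sigma/R$ times a standard Cauchy variable. Hence
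$$\mathbb P\Big(\max_k\|z_k\|_\infty>\frac1{2D}\Big)\le Nd\cdot\frac2\pi\cdot\frac{2D\sigma}R<\frac14.$$

With probability at least $3/4$, all the $m(d+1)$ entries of $y/\sigma$ and $A/R$ are at most $\sqrt{2\ln(8m(d+1))}$ in absolute value. In that case every $\psi_j$ is $\Lambda$-bounded, because $B+D\sigma\le R$. So Lemma 7 applies with probability at least $1/2$, and
$$\sum_{j=1}^D\mathbb P(\psi_j\text{ is good})\ge\frac12.$$

By Pinsker's inequality, the laws of $x_0+jy$ and $jy$ are at total variation distance at most $B\sqrt m/(2j\sigma)$. These distances sum to at most $1/4$. Removing $x_0$ from the slices therefore leaves a sum of at least $1/4$, which proves the claim.

*All pairs.* After padding with repeated actions and types of probability zero, an instance is described by $K+Kn(m+1)$ numbers in $[0,1]$. If two instances differ by at most $\xi$ in each of them, their surrogates differ by at most $8Km\Lambda\xi/\gamma$ on $[-\Lambda,\Lambda]^m$.

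Choose one instance from each cell of a fine grid that contains one. This gives a set $\mathcal V_0\subseteq\mathcal V$ with $\ln|\mathcal V_0|=\widetilde{\mathcal O}(Knm)$ that approximates every surrogate within $\epsilon':=\epsilon/(8\Gamma)$ on that box.

Draw $\lceil4D\ln(2|\mathcal V_0|^2)\rceil$ random slices. With probability at least $1/2$, the difference of every pair in $\mathcal V_0$ has a good slice among them. Then, for all $V,V'\in\mathcal V$,
$$\|V-V'\|_B\le2\epsilon'+\frac\epsilon2+\Gamma\Big(\max_j\|V-V'\|_{\phi_j}+2\epsilon'\Big)\le\epsilon+\Gamma\max_j\|V-V'\|_{\phi_j}.$$
The bounds on $J$, $\Lambda$ and $\Gamma$ follow from $D=\widetilde{\mathcal O}(K^2)$. ∎

## C Additional details about the `Slice-and-Cut` algorithm

### C.1 Parameters of Algorithm 1

With $M=(d+2)JS$, we set
$$\gamma:=\frac\rho4,\qquad\epsilon:=\frac\rho8,\qquad\eta:=\frac{\gamma\rho}{56(d+1)\Gamma},\qquad q:=\left\lceil\frac{8\Lambda^2}{\eta^2}\ln\frac{2M(E+1)}\delta\right\rceil.$$

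### C.2 Proofs of the lemmas in Section 4

**Proof of Lemma 1.** Since $p^\gamma-p=\gamma(r-p)$, the subgradient inequalities at $p$ and $p^\gamma$ give
$$G_\theta(p)\cdot(r-p)\le V_\theta(p)\le G_\theta(p^\gamma)\cdot(r-p).$$
Both outer terms lie in $[-B,1]$. The left one is $u_\theta(p)$. The right one equals $u_\theta(p^\gamma)+\gamma\,G_\theta(p^\gamma)\cdot(r-p)$, which is at most $u_\theta(p^\gamma)+\gamma$. ∎

**Proof of Lemma 2.** The map $x\mapsto x^\gamma$ sends $[-\Lambda,\Lambda]^m$ into itself, so all the probes are admissible. The function $s\mapsto U_\theta(x+s(x'-x))$ is piecewise affine. Wherever it is differentiable, its derivative equals $F_{\theta,a}\cdot(x'-x)$ for every best response $a$. The shift by $\Lambda\mathbf 1$ preserves best responses, so a probe has expectation $U_\theta(x')-U_\theta(x)$. This gives the claimed expectations.

The output is $r_\omega-x_\omega$ for a value and $x'_\omega-x_\omega$ for a gap. Both lie in $[-2\Lambda,2\Lambda]$. ∎

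**Proof of Lemma 3.** Consider the affine functions $z\mapsto F_{\theta,a}\cdot\phi(z)-c_{\theta,a}$ and $z\mapsto F_{\theta,a}\cdot\phi(z)^\gamma-c_{\theta,a}$. Their coefficients are at most $\Lambda+1$ in absolute value. Round each coefficient to the nearest multiple of $\eta/(d+1)$. This changes $f_\theta$ by at most $\eta/2$ on $Q$, and so it changes every gap by at most $\eta$.

All the breakpoints of the rounded functions $f_\theta$ lie on a set $\mathcal H^\star\subseteq\mathcal H$ of at most $2K\binom n2\le H$ hyperplanes. If no member of $\mathcal H^\star$ crosses $\Delta$, the rounded gaps vanish and $\mathrm{gap}_\theta(\Delta)\le\eta$ for all $\theta$.

Thus every justified call doubles the weight of some member of $\mathcal H^\star$. By the cutting property, it multiplies the total weight by at most $1+1/(2H)$. After $k$ calls,
$$2^{k/H}\le|\mathcal H|\,e^{k/(2H)},$$
which gives $k\le6H\ln|\mathcal H|$. ∎

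**Proof of Lemma 4.** Fix a simplex $\Delta$ of a slice $\phi$, and let $\mathsf I$ denote affine interpolation at its vertices. Write $f=(f_1+f_2)/2$, where $f_1(z):=U(\phi(z))$ and $f_2(z):=U(\phi(z)^\gamma)$.

The function $\mathsf If-f$ is concave and nonnegative on $\Delta$, and its value at $\bar v$ is the gap. For each $z\in\Delta$ there is $z'\in\Delta$ with $\bar v=(z+d\,z')/(d+1)$. Hence $\mathsf If-f\le(d+1)e_2$ on $\Delta$.

Since $\gamma\,V\circ\phi=f_2-f_1$, and both $f_1$ and $f_2$ are convex,
$$\gamma\,|\mathsf I(V\circ\phi)-V\circ\phi|\le(\mathsf If_1-f_1)+(\mathsf If_2-f_2)\le2(d+1)e_2.$$
So the objective of `Fit` is at most $e_3:=e_1+2(d+1)e_2/\gamma$ at $V$, and therefore also at $\widehat V$. It follows that $\|\widehat V-V\|_{\phi_j}\le2e_3$ for all $j$. Theorem 2 concludes the proof. ∎

### C.3 Proof of Theorem 3

The algorithm computes at most $M(E+1)$ estimates, each from fresh rounds. By Lemma 2, Hoeffding's inequality and a union bound, all of them have error at most $\eta$ with probability at least $1-\delta$. Assume this event.

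Every requested refinement concerns a simplex with true gap above $\eta$, so it is justified. By Lemma 3, the algorithm does not stop early. In the final partitions all the true gaps are at most $3\eta$, and Lemma 4 gives
$$\|\widehat V-V\|_B\le\epsilon+14(d+1)\Gamma\eta/\gamma=3\rho/8.$$
Let $p^\star$ attain $\mathsf{OPT}$. By Lemma 1,
$$u(\hat p^\gamma)\ge V(\hat p)-\gamma\ge V(p^\star)-\tfrac34\rho-\gamma\ge\mathsf{OPT}-\rho.$$
Moreover, $\hat p^\gamma\in[0,B]^m$ because $B\ge1$. All the payments are at most $2\Lambda$, and the number of rounds is at most
$$M(E+1)q=\widetilde{\mathcal O}\Big(\frac{JH^{d+1}\Lambda^2\Gamma^2}{\rho^4}\log\frac2\delta\Big)=\widetilde{\mathcal O}\Big(\frac{K^{13}nH^{3d+1}m^2B^2}{\rho^4}\log\frac2\delta\Big).$$
The stated bound follows from $K^{13}n\le H^{13}$. ∎

## D Other omitted proofs

### D.1 Proof of Theorem 1

For $y\in\mathbb R^d$ and $I\subseteq[d]$, write $y(I):=\sum_{i\in I}y_i$. For a permutation $\pi$ of $[d]$, let $\pi[j]:=\{\pi(1),\dots,\pi(j)\}$, with $\pi[0]:=\varnothing$. We include the standard proof of the following identity.

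**Lemma 8 (Kac, 1954).** *For every $y\in\mathbb R^d$ and a uniformly random permutation $\pi$,*
$$\mathbb E\max_{0\le j\le d}y(\pi[j])=\sum_{\varnothing\ne I\subseteq[d]}\frac{\max\{y(I),0\}}{|I|\binom d{|I|}}.$$

*Proof.* Let $Z_j:=\max_{0\le i\le j}y(\pi[i])$, and condition on $\pi[j]=I$. If $y(I)\le0$, then $Z_j=Z_{j-1}$. Otherwise,
$$Z_j=y_{\pi(1)}+\max_{1\le i\le j}\big(y(\pi[i])-y_{\pi(1)}\big).$$
The first term has conditional mean $y(I)/j$, and the second has the same conditional law as $Z_{j-1}$. In both cases, $Z_j-Z_{j-1}$ has conditional mean $\max\{y(I),0\}/j$. Average over $I$ and sum over $j$. ∎

**Setting.** Let $d:=n-2$. The outcomes are $0,1,\dots,d$, with $r_0=0$ and $r_i=1$ for $i\ge1$. For a contract $p$, write $x_i:=p_i-p_0$ for $i\in[d]$.

An action is described by a pair $(e,c)$ with $e\in[0,1]^d$. It costs $c/(2d)$, yields outcome $i\ge1$ with probability $e_i/(2d)$, and otherwise yields outcome $0$. The utilities of the agent and of the principal are, respectively,
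$$p_0+\frac{e\cdot x-c}{2d}\qquad\text{and}\qquad-p_0+\frac{e\cdot(\mathbf 1-x)}{2d}.$$

Let $L$ be the largest multiple of four with $2^ddL+d!+1\le K$, and let $\mu:=2^{-d-2}$ and $w:=9\rho$. We choose $K_n$ and $c_n$ so that $L\ge360d^2$ and $w\le\mu/(dL)$. Note that $L=\Theta(K)$ for fixed $n$.

**The base instance.** For each nonempty $I\subseteq[d]$ and each *threshold* $c\in\{0,1/L,\dots,|I|/2\}$, there is a *bundle type* $(I,c)$ with actions $(0,0)$ and $(\mathbf 1_I,c)$. It plays the second action exactly when $x(I)\ge c$. At a tie the principal strictly prefers that action, since $c<|I|$.

We choose the probabilities so that the types $(I,c')$ with $c'\le c$ have total mass $\mu|I|/(|I|-c)$. Then $(I,0)$ has mass $\mu$, every bundle type has mass at least $\mu/(dL)$, and all of them together have mass less than $1/2$. The remaining mass goes to an *idle type* whose only action is $(0,0)$.

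The types with bundle $I$ contribute nothing to $2d\,(u(p)+p_0)$ if $x(I)<0$. Otherwise, if $c$ is the largest threshold not exceeding $x(I)$, they contribute
$$\mu|I|\,\frac{|I|-x(I)}{|I|-c}\le\mu|I|.$$
Hence $u(p)\le u_0:=\sum_I\mu|I|/(2d)$ for all $p\in\mathbb R_+^m$. Equality holds when $p_0=0$ and $x$ lies in the grid $\{0,1/L,\dots,1/2\}^d$.

**Regrouping the types.** Fix a grid point $v\in[1/4,1/2]^d$. From each type $(I,v(I))$, remove mass $w/\big(|I|\binom d{|I|}\big)$. This frees mass $w\sum_{j=1}^d1/j\ge w$. For each permutation $\pi$, create a *chain type* of mass $w/d!$ with the $d+1$ actions
$$\big(\mathbf 1_{\pi[j]},\,v(\pi[j])\big),\qquad j=0,\dots,d.$$
Give the rest of the freed mass to the idle type. By Lemma 8 with $y=x-v$, the function $U$ is unchanged on all of $\mathbb R^m$.

The outcome distribution $G$ is unchanged too. In any instance, the tie-breaking rule makes $G(p)$ a maximizer of $F\mapsto F\cdot(r-p)$ over $\partial U(p)=\sum_\theta\lambda_\theta\,\partial U_\theta(p)$. This maximizer is unique in the base instance, because it is unique for each type. It is therefore determined by $U$.

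**The hidden action.** The instance $\mathcal I_v$ is obtained by giving each chain type one more action,
$$\big(e^\pi,\ e^\pi\cdot v-d/L\big),\qquad\text{where }e^\pi:=\frac1{d+1}\sum_{j=0}^d\mathbf 1_{\pi[j]}.$$
The coordinates of $e^\pi$ sum to $d/2$, so $e^\pi\cdot v\ge d/8$ and the cost lies in $[0,1]$. The instance has at most $K$ types, each with at most $d+2=n$ actions.

Let $y=x-v$. The new action is a best response only if the maximum of the $d+1$ numbers $y(\pi[j])$ exceeds their average by at most $d/L$. In that case any two of them differ by at most $d(d+1)/L$, so $p$ belongs to
$$\mathcal R_v:=\{p\in\mathbb R^m_+:\|x-v\|_\infty\le d(d+1)/L\}.$$
Outside $\mathcal R_v$, the instance $\mathcal I_v$ has the same outcome distribution as the base instance, and $u\le u_0$.

Now take $p_0=0$ and $x=v-\mathbf 1/L$. Before the new action is added, the chain types play $(0,0)$ and the principal earns $u_0$. The new action has $e\cdot x-c=d/(2L)>0$, so all the chain types switch to it. Since $e^\pi\cdot(\mathbf 1-x)\ge d/4$, the principal gains at least $w/8>\rho$. Thus every $\rho$-optimal contract of $\mathcal I_v$ lies in $\mathcal R_v$.

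**Information.** For $p\in\mathcal R_v$ we have $x\in[0,1]^d$, so each type $(\{i\},0)$ plays its second action. Every outcome then has probability at least $\mu/(2d)$. The outcome distributions of the base instance and of $\mathcal I_v$ differ by at most $2w$ in $\ell_1$. Bounding the Kullback–Leibler divergence by the $\chi^2$ divergence, one round in $\mathcal R_v$ contributes at most $8dw^2/\mu$.

Choose a set $\mathcal Z$ of grid points in $[1/4,1/2]^d$ with spacing $(2d(d+1)+1)/L$ in each coordinate. The sets $\mathcal R_v$ for $v\in\mathcal Z$ are disjoint, and $|\mathcal Z|\ge(L/(20d^2))^d\ge18$.

Run an algorithm with at most $T$ rounds on the base instance. By Markov's inequality, some $v\in\mathcal Z$ satisfies both of the following:

- the expected number of rounds spent in $\mathcal R_v$ is at most $3T/|\mathcal Z|$;
- the output lies in $\mathcal R_v$ with probability at most $3/|\mathcal Z|\le1/6$.

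Suppose that the algorithm succeeds on $\mathcal I_v$ with probability at least $2/3$. Then its transcripts on the two instances are at total variation distance at least $1/2$. Pinsker's inequality and the chain rule give
$$\frac12\le\frac{3T}{|\mathcal Z|}\cdot\frac{8dw^2}\mu.$$
So $T\ge\mu|\mathcal Z|/(48dw^2)$, which exceeds $c_nK^{n-2}/\rho^2$ if $c_n$ is small enough. ∎

### D.2 Proof of Theorem 4

The zero contract has regret at most one per round. If $\ell<M$, the regret is therefore at most $T\le MT^{4/5}$. Otherwise, the leftover rounds cost $T-\ell^5=O(T^{4/5})$, and we ignore them below.

Let $V^b\in\mathcal V$ be the surrogate of the empirical distribution of the types in block $b$. The *true* statistics of the block are those of this population.

**Concentration.** Within a period, each statistic is sampled at a uniformly random round. By Lemma 2, given the earlier periods, its sample is unbiased for the average of that statistic over the period.

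Fix a block and a statistic that is current at its start. Consider its sampling errors in this block and the following ones, set to zero once its partition is replaced. They are martingale differences, each with range of length at most $4\Lambda$. By the Azuma–Hoeffding inequality, the errors of its next $k$ block estimates sum to at most $\tau\sqrt k/\ell$ in absolute value, except with probability $1/(2M^2T^2)$.

Take a union bound over the starting block, the statistic, and $k\le\ell^2$. With probability at least $1-1/T$, every block estimate has error at most $\tau/\ell$, and every accumulated gap has error at most $\tau$. Call this event $\mathcal E$.

**Estimation error.** Assume $\mathcal E$. When a simplex is refined, its true accumulated gap exceeds $\tau\ge\ell^2\eta$. Its true gap then exceeds $\eta$ in some block, so the call is justified. By Lemma 3, at most $J(E+1)S$ simplices are ever used.

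Before its last block, a simplex has true accumulated gap at most $3\tau$. The last block adds at most $2\Lambda\le\tau$. If $g_b$ denotes the largest true gap in block $b$, nonnegativity of the gaps gives $\sum_bg_b\le4\tau J(E+1)S$. By Lemma 4,
$$\sum_b\|\widehat V^b-V^b\|_B\le\ell^2\Big(\epsilon+\frac{2\Gamma\tau}\ell\Big)+\frac{4(d+1)\Gamma}\gamma\sum_bg_b=\widetilde{\mathcal O}(\ell\,\Gamma\Lambda JES).\tag{2}$$

**Regret.** Let $p^\star$ be the best contract in hindsight, and let $\pi_b$ be the distribution from which $\hat p_b$ is drawn. Define
$$\Phi:=\sum_b\big(V^b(p^\star)-\langle\pi_b,V^b\rangle\big).$$
At most $M\ell^4$ rounds are used by `Sample`, and each loses at most $2\Lambda+1$ compared with posting $\hat p_b^\gamma$. A block has $\ell^3$ rounds, and $V^b$ is fixed in advance. Lemma 1 therefore yields
$$R^T\le\ell^3\,\mathbb E[\Phi]+\gamma T+(2\Lambda+1)M\ell^4.$$

For every sequence of $\ell^2$ gain functions with values in $[-B,1]$, the distributions of suitably tuned exponential weights have regret $O(B\ell\sqrt{\ln|X|})$ (Freund and Schapire, 1997). Here $\ln|X|=\widetilde{\mathcal O}(m)$. Each $V^b$ is $2\ell$-Lipschitz, so rounding $p^\star$ to $X$ loses at most $2\ell$ in total. Hence
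$$\Phi\le2\ell+\widetilde{\mathcal O}(B\ell\sqrt m)+2\sum_b\|\widehat V^b-V^b\|_B.$$
Outside $\mathcal E$ we use $\Phi\le(B+1)\ell^2$, which contributes at most $B+1$ to the regret. Together with (2), this gives
$$R^T\le\widetilde{\mathcal O}(\Gamma\Lambda JES\,\ell^4)=\widetilde{\mathcal O}\big(K^8nH^{2d+1}m^{3/2}B\,T^{4/5}\big).$$
The stated bound follows from $K^8n\le H^8$. ∎

### D.3 Proof of Corollary 1

Let $\rho:=\sqrt{c_nK^{n-2}/T}$, so that $\rho\le c_n/K$. In each instance $\mathcal I_v$, no contract in $\mathbb R^m_+$ earns more than $\mathsf{OPT}$. Outside $\mathcal R_v$ this holds because $u\le u_0$. Inside $\mathcal R_v$, subtracting $p_0$ from all payments gives a contract in $[0,1]^m$ that is at least as good.

Run the online algorithm on independently drawn types, and return one of its $T$ contracts uniformly at random. By the proof of Theorem 1, on some $\mathcal I_v$ this contract fails to be $\rho$-optimal with probability greater than $1/3$. Hence
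$$T\cdot\mathsf{OPT}-\mathbb E\sum_{t=1}^Tu(p^t)\ge\rho T/3.$$
The expectation of $R^T$ over the random sequence of types is at least the left-hand side, so some sequence attains the bound. ∎
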